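\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{On the Structure of Tame Hopf Algebras with the Chevalley Property}
\author{Claude}
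\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which finite-dimensional Hopf algebras with the Chevalley property, and in particular which basic ones, are tame over an algebraically closed field of any characteristic. No grading is assumed. In characteristic $0$ we also classify them up to isomorphism in terms of data over their semisimple quotients.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\geq0$. When $p=0$, the symbol $p^r$ stands for $1$. Algebras are finite-dimensional unless their construction shows otherwise. Our reference for Hopf algebras is \cite{Mo}.

By Drozd's theorem \cite{Dr1}, an algebra of infinite representation type is either tame or wild, and only in the first case can one hope to list its indecomposable modules. One would therefore like to know the tame members of each natural class of Hopf algebras. They are known among blocks of group algebras \cite{Er} and, in odd characteristic, among principal blocks of finite group schemes \cite{Fa}. For basic Hopf algebras and $p=0$, Huang and Liu \cite{HL} classified the radically graded tame ones, and Liu \cite{Li} later removed the grading. Positive characteristic was left open in \cite[Remark 5.3(2)]{HL}, even in the graded case.

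A Hopf algebra $H$ has the \emph{Chevalley property} if its radical $J$ is a Hopf ideal. Every basic Hopf algebra has it. In this situation $A=H/J$ is a semisimple Hopf algebra, and $\gr H=\bigoplus J^n/J^{n+1}$ is a bosonization $B\#A$. The strongest result known to us in this generality is due to Yu and Liu \cite{YL}. For $p=0$, they show that $\gr H$ is tame if and only if $B\cong k\langle x,y\rangle/I$ with $I$ one of
\begin{gather*}
(x^2-y^2,\ yx-ax^2,\ xy),\qquad (x^2,\ y^2,\ (xy)^m-a(yx)^m),\\
(x^n-y^n,\ xy,\ yx),\qquad (x^2,\ y^2,\ (xy)^mx-(yx)^my).
\end{gather*}
They decide which ideals occur only under further assumptions, which leave just the second family. Related results on graded coquasi-Hopf algebras are in \cite{Yu}. The open questions of \cite{HL} and \cite{YL} lead to the following.

\begin{problem}\label{prob}
In any characteristic, decide which Hopf algebras with the Chevalley property are tame, and find all the braided Hopf algebras $B$ that arise from them.
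\end{problem}

We solve this problem. Let $V$ be the degree one part of $B$ and $c$ its braiding. We prove that $H$ is tame if and only if $V$ has a basis $x,y$ in which one of the following holds (Theorems \ref{graded} and \ref{general}).

\smallskip
\noindent(I) $c(x\ot x)=-x\ot x$, $c(y\ot y)=-y\ot y$, $c(x\ot y)=q_{12}\,y\ot x$, $c(y\ot x)=q_{21}\,x\ot y$, and
\[B=k\langle x,y\rangle/(x^2,\ y^2,\ (xy)^m+(-q_{12})^m(yx)^m).\]

\noindent(II) $p\neq2$, $c(x\ot y)=-x\ot y$, $c(y\ot x)=-y\ot x$, $c(x\ot x)=\omega\,y\ot y$, $c(y\ot y)=\omega\,x\ot x$, and
\[B=k\langle x,y\rangle/(xy,\ yx,\ x^{2m}+(-\omega)^my^{2m}).\]

\noindent(III) $p=2$, $c$ is the flip, $A$ acts on $x$ and $y$ by distinct characters, and
\[B=k[x,y]/(x^2+y^2,\ x^{2m}).\]

\noindent Here $q=q_{12}q_{21}$, $q=\omega^2$ or $q=1$ respectively is a root of unity, $\ell$ is its order, and $m=\ell p^r$ with $r\geq0$.
\smallskip

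All three types occur, and $\dim B=4m$. So the third family of Yu and Liu occurs exactly for even $n$, and the fourth never does. If $p\nmid\dim B$ and $S^2=\id$ on $A$, both of which are automatic for $p=0$, we classify the Hopf algebras $H$ themselves and show that each is a Drinfeld twist of $\gr H$ (Theorem \ref{lift}). In every positive characteristic this last assertion fails without the condition $p\nmid\dim B$.

The method is as follows. Counting parameters of modules shows that $B$ has two generators and at least two quadratic relations. Semisimplicity of $A$ then forces the braiding, and the remaining relation is a primitive element that can be computed. The non-graded Hopf algebras are obtained from Galois objects, following the strategy of \cite{AAGMV}. For diagonal braidings, when $p=0$ and $V$ is a sum of one-dimensional Yetter--Drinfeld modules, that last step is covered by \cite{AnG}. We make no such assumption on $V$. The Nichols algebras in (I) and (II) are not new. Those in (II) belong to the family $\mathfrak R_{1,4}$ of \cite{AGi} and appear over Suzuki algebras in \cite{Sh}.

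Section 2 collects the tools. Section 3 computes primitive elements. Graded Hopf algebras are classified in Section 4, and the general case is treated in Section 5.

\section{Preliminaries}

Let $H$ have the Chevalley property. Then $B=\bigoplus B(n)$ is a graded Hopf algebra in the category of left Yetter--Drinfeld modules over $A$. It is generated by $V=B(1)$, whose elements are primitive. The braiding is $c(v\ot w)=v_{-1}w\ot v_0$, and $c_i$ denotes $c$ acting on the factors $i,i+1$. We often omit $\ot$ in $T(V)$, and we write $\langle\cdots\rangle$ for a linear span. The kernel $R$ of the multiplication $V\ot V\to B(2)$ is a Yetter--Drinfeld submodule, and
\begin{equation}\label{R}
R\subset\ker(1+c),\qquad c_1c_2(R\ot V)=V\ot R.
\end{equation}
Lift $A$ to a subalgebra of $H$ and choose an $A$-bimodule complement of $J^2$ in $J$. This gives
\[H/J^3\cong\overline H:=\big(T(V)/(R,V^{\ot3})\big)\#A,\]
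which is also a quotient of $\gr H$. A vector $v$ has \emph{weight} $\alpha$ if $hv=\alpha(h)v$ for all $h\in A$. The characters $\alpha$ form a finite group under convolution.

A finite-dimensional braided Hopf algebra is Frobenius \cite{FMS}. Since $B$ is local and graded, this has the following consequence.

\begin{lemma}\label{frob}
The top component of $B$ is one-dimensional and is both the left and the right socle. In particular, $\dim B(n)=2$ implies $B(n+1)\neq0$. If $\dim V=2$, then $vV\neq0\neq Vv$ for $0\neq v\in V$.
\end{lemma}

We need three known criteria for an algebra not to be wild.

\begin{lemma}\label{known}
\emph{(a)} \cite{Ge} A degeneration of a wild algebra is wild. In particular, if $H$ is wild, so is $\gr H$.

\emph{(b)} \cite{DS,P1} Suppose that for each $d$ there are finitely many $\Lambda$-$k[T]$-bimodules $M_i$, free of finite rank over $k[T]$, such that every indecomposable $\Lambda$-module of dimension $d$ is a direct summand of some $M_i/M_i(T-a)$. Then $\Lambda$ is not wild.

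\emph{(c)} \cite{Dr2}, \cite[Section 1]{BD} Let $\Lambda\subset\Gamma$ be free of finite rank over a common central subalgebra $k[[T]]$, with $\Gamma$ hereditary and $\rad\Lambda=\rad\Gamma$. Suppose that $\Gamma\ot_\Lambda U$ and $U'\ot_\Lambda\Gamma$ have length at most $2$ over $\Lambda$ for all simple left modules $U$ and simple right modules $U'$. Then no finite-dimensional quotient of $\Lambda$ is wild.
\end{lemma}

Our criterion for wildness is a graded version of the dimension count in \cite{P2}.

\begin{lemma}\label{count}
Let $\Lambda$ be a $\mathbb Z$-graded algebra. Let $X$ be a variety of graded $\Lambda$-module structures on a graded space of dimension $d$. Let an algebraic group $G$ act on $X$ so that any two points giving isomorphic graded modules lie in one orbit. Then each isomorphism class of $\Lambda$-modules meets only finitely many orbits. If $\Lambda$ is not wild, then $\dim X-\dim G\leq d$.
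\end{lemma}
\begin{proof}
An indecomposable graded module is indecomposable as a module, and its grading is unique up to isomorphism and shift \cite{GG}. This gives the first claim. If $\Lambda$ is not wild, we take direct sums of indecomposables and find that all modules of dimension $d$ lie in finitely many algebraic families, each with at most $d$ parameters. The pairs (point of $X$, parameter) giving isomorphic modules form a constructible set. It projects onto $X$, and its fibres over the parameter spaces have dimension at most $\dim G$.
\end{proof}

\begin{lemma}\label{smash}
\emph{(a)} If an $A$-module algebra $\Lambda$ is not wild, neither is $\Lambda\#A$.

\emph{(b)} Let $\delta$ be a character of order two, and let $L=k[t]/(t^2-1)$ with $t$ of weight $\delta$. Then $L\#A$ is semisimple. If $p=2$, then $\delta\ot U\not\cong U$ for every simple $A$-module $U$.
\end{lemma}
\begin{proof}
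Since $A$ is semisimple, an epimorphism of $\Lambda\#A$-modules splits whenever it splits over $\Lambda$ \cite[Section 7.4]{Mo}. So each module $M$ is a summand of $(\Lambda\#A)\ot_\Lambda M$, and Lemma \ref{known}(b) gives (a).

Identify $L$ with the Hopf subalgebra $k[\delta]$ of $A^*$. An $L\#A$-module is a relative Hopf module for this pair, so it is free over $L$ by the Nichols--Zoeller theorem \cite[Section 3.1]{Mo}. By the splitting principle above it is projective. Hence $L\#A$ is semisimple. If $\delta\ot U\cong U$, the induced module $U\oplus tU$ has endomorphism algebra $k[\mathbb Z_2]$. This must be semisimple, so $p\neq2$.
\end{proof}

\section{Some Combinatorial Relations}

In this section only the braiding matters. Take $c$ as in (I), (II) or (III), without assuming that $q$ is a root of unity. Let $Q$ be the corresponding braided bialgebra
\[k\langle x,y\rangle/(x^2,y^2),\qquad k\langle x,y\rangle/(xy,yx),\qquad k[x,y]/(x^2+y^2).\]
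For any $m\geq1$, let $Z_m$ be the last relation displayed in (I), (II) or (III). We have $\dim Q(n)=2$ for $n\geq1$ and $Q(2m+1)=Z_mV$. Thus $Q/(Z_m)$ has Hilbert series $1+2T+\dots+2T^{2m-1}+T^{2m}$.

\begin{proposition}\label{prim}
A nonzero homogeneous element of $Q$ of degree at least $2$ is primitive if and only if $q$ has finite order $\ell$ and the element is a multiple of $Z_m$ with $m=\ell p^r$.
\end{proposition}
\begin{proof}
Consider (I). The alternating words form a basis of $Q$. Removing an interior letter from such a word gives zero. So the component of $\Delta((xy)^jx)$ in $Q(2j)\ot x$, for $j\geq1$, is a combination of $(xy)^j\ot x$ and $(yx)^j\ot x$ with nonzero coefficients. The same holds with $x$ and $y$ exchanged. As $Q$ is $\mathbb Z^2$-graded, there is no primitive element of odd degree greater than $1$. Similarly, the component of $\Delta(a(xy)^m+b(yx)^m)$ in $Q(2m-1)\ot x$ is
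\[\big(b-(-q_{12})^ma\big)\,y(xy)^{m-1}\ot x.\]
So a primitive element of degree $2m$ is a multiple of $Z_m=z^m$, where $z=xy-q_{12}yx$.

Put $X=z\ot1$, $Y=1\ot z$ and $W=x\ot y$. Then $\Delta(z)=X+(1-q)W+Y$. From $xz=-q_{12}zx$ and $zy=-q_{12}yz$ we get
\[YX=qXY,\qquad WX=qXW,\qquad YW=qWY,\qquad W^2=0.\]
The $q$-binomial theorem now gives
\[\Delta(z^m)=\sum_{i=0}^m\binom mi_q\Big(z^i\ot z^{m-i}+(1-q^i)\,z^{i-1}x\ot yz^{m-i}\Big).\]
Hence $z^m$ is primitive if and only if $q^m=1$ and $\binom mi_q=0$ for $0<i<m$. We use the generating function from Z.-W.~Sun's proof of \cite[Proposition 3.2]{HL}. If $\ell\mid m$, then
\[\sum_iq^{i(i-1)/2}\binom mi_qT^i=\prod_{j=0}^{m-1}(1+q^jT)=\big(1-(-T)^\ell\big)^{m/\ell}.\]
The intermediate terms vanish exactly when $m/\ell$ has the form $p^r$.

For (II), let $\psi$ exchange $x$ and $y$ in the even positions of each word; compare the $t$-equivalence of \cite{AGr}. It intertwines the operators $c_i$ of (II) with those of (I) for $q_{12}=q_{21}=\omega$. It also matches the quadratic relations in each position, and the elements $Z_m$. The components of $\Delta$ on $V^{\ot n}$ are sums of braids, so $\psi$ matches the primitive elements.

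For (III), $Q=k[u]/(u^2)\ot k[x]$ with $u=x+y$. Its primitive elements are spanned by $u$ and the powers $x^{2^i}$.
\end{proof}

\begin{corollary}\label{quot}
If $\dim V=2$ and $B$ is a quotient of $Q$, then $B=Q/(Z_m)$ with $m=\ell p^r$.
\end{corollary}
\begin{proof}
An element of least degree in $\ker(Q\to B)$ is primitive, so it is a multiple of such a $Z_m$. Thus $B$ is a quotient of $Q/(Z_m)$ with $\dim B(2m-1)=2$. Lemma \ref{frob} gives $B(2m)\neq0$, and the Hilbert series agree.
\end{proof}

\section{Classification--Graded Case}

We begin with the numbers of generators and relations.

\begin{lemma}\label{two}
If $\dim V\leq1$, then $H$ is of finite type. If $\dim V\geq2$, then $\overline H$ is of infinite type. If $\overline H$ is tame, then $\dim V=2$ and $\dim R\in\{2,3\}$.
\end{lemma}
\begin{proof}
We have $(J/J^2)\ot_AU\cong V\ot U$. If $\dim V=1$, then $V\ot-$ permutes the simple modules, so $H$ is a Nakayama algebra. If $V=0$, then $H$ is semisimple.

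Let $M_i=A^{n_i}$ for $i=0,1,2$. A graded $\overline H$-module structure on $\bigoplus M_i$ is a pair of $A$-maps $V\ot M_0\to M_1$ and $V\ot M_1\to M_2$ whose composite vanishes on $R\ot M_0$. Let $X$ be the variety of such pairs and $G=\prod\operatorname{Aut}_A(M_i)$. The tensor product of any module with a free module is free, so counting equations gives
\[\frac{\dim X-\dim G}{\dim A}\geq n_1(n_0+n_2)\dim V-n_0n_2\dim R-n_0^2-n_1^2-n_2^2.\]
At $(N,N,0)$ the right side is $(\dim V-2)N^2$. Scalars act trivially on $X$, so there are infinitely many orbits when $\dim V\geq2$. By Lemma \ref{count}, $\overline H$ is then of infinite type, and it is wild if $\dim V\geq3$. For $\dim V=2$, the value at $(N,2N,N)$ is $(2-\dim R)N^2$, so $\overline H$ is wild if $\dim R\leq1$. Finally $B(2)\neq0$ by Lemma \ref{frob}.
\end{proof}

\begin{lemma}\label{wild}
If $V$ has a basis of weight vectors $x,y$ and $R=\langle x^2,\,xy-ayx\rangle$ with $a\neq0$, then $\overline H$ is wild.
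\end{lemma}
\begin{proof}
Let $\alpha,\beta$ be the weights. They commute because $R$ is a submodule. Take spaces $M_{ij}$ of weight $\alpha^i\beta^j$ and dimension $Nn_{ij}$, where
\[\begin{array}{c|ccccc}
n_{ij}&j=-1&0&1&2&3\\\hline
i=-1&0&0&0&2&1\\
0&0&4&6&4&0\\
1&4&6&4&0&0\\
2&2&0&0&0&0
\end{array}\]
Let $x$ raise $i$ by one and $y$ raise $j$ by one. The words $x^2$ and all words of length three act as zero automatically. The only remaining condition is $xy=ayx$ on $M_{00}$. There are $162N^2$ matrix entries and $16N^2$ equations, and $\prod GL(M_{ij})$ has dimension $145N^2$. So $\dim X-\dim G\geq N^2$. Apply Lemma \ref{count} with $\deg x=10$ and $\deg y=1$.
\end{proof}

In the next two subsections we assume that $\overline H$ is tame. For a character $\gamma$ put $P_\gamma v=\gamma(v_{-1})v_0$. This operator is invertible, $P_\gamma^2=P_{\gamma^2}$, and the Yetter--Drinfeld condition gives
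\begin{equation}\label{P}
P_\gamma(hv)=\gamma(h_1)\gamma^{-1}(h_3)\,h_2P_\gamma v.
\end{equation}

\subsection{Case 1: $V$ is not a simple $A$-module}
This case includes all basic Hopf algebras. Choose a basis $x_1=x$, $x_2=y$ of weights $\alpha,\beta$. The following lemma uses only that $A$ is semisimple and $\dim\ker(1+c)\geq2$.

\begin{lemma}\label{diag}
The braiding is diagonal: $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$. If $\alpha=\beta$, then $-c$ is the flip.
\end{lemma}
\begin{proof}
We have $c(v\ot x)=x\ot P_\alpha v$ and $c(v\ot y)=y\ot P_\beta v$. By \eqref{P}, $P_\gamma$ sends weight $\alpha$ to weight $\gamma^{-1}\alpha\gamma$. If $\alpha\neq\beta$, then $P_\alpha$ permutes the two weight lines and fixes $kx$, so it is diagonal. The same holds for $P_\beta$.

Let $\alpha=\beta$. Suppose that $P_\alpha x=ax$ and $P_\alpha y=ay+x$ in some basis. An element $\xi_1x^2+\xi_2xy+\xi_3yx+\xi_4y^2$ of $\ker(1+c)$ satisfies
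\[(1+a)\xi_1+\xi_3=\xi_2+a\xi_3=\xi_3+a\xi_2+\xi_4=0,\]
so it is determined by $\xi_1$, a contradiction. Hence $P_\alpha$ is diagonalizable, with eigenvalues $a,b$ say. Now $\dim\ker(1+c)$ is the number of true statements among $a=-1$, $b=-1$, $ab=1$. Therefore $P_\alpha=-1$.
\end{proof}

\begin{proposition}\label{case1}
$B$ is of type \emph{(I)}, of type \emph{(II)} with $\omega=-1$, or of type \emph{(III)}.
\end{proposition}
\begin{proof}
The space $\ker(1+c)$ is spanned by those of $x^2$, $y^2$ and $z=xy-q_{12}yx$ for which $q_{11}=-1$, $q_{22}=-1$ and $q_{12}q_{21}=1$ respectively. If $x^2,y^2\in R$, Corollary \ref{quot} gives type (I). Suppose not. Then $\dim R=2$.

If $\alpha=\beta$, then $v\mapsto v\ot v$ defines a nonzero quadratic form with values in the line $\ker(1+c)/R$. If it has two independent zeros, we take them as a new basis and get type (I). Otherwise it is a square, and $R=\langle x^2,xy+yx\rangle$ in a suitable basis. Lemma \ref{wild} excludes this.

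If $\alpha\neq\beta$, the weights of $xy$ and $yx$ differ from those of $x^2$ and $y^2$. Hence $R=\langle z,ax^2+by^2\rangle$, and $ab\neq0$ by Lemma \ref{wild}. It follows that $q_{11}=q_{22}=-1$ and $\alpha^2=\beta^2$. From $P_\alpha^2=P_\beta^2$ we get $q_{12}=q_{21}=\pm1$. After rescaling, $R=\langle z,x^2-y^2\rangle$. For $p=2$ these are the quadratic relations of (III). Let $p\neq2$. If $q_{12}=-1$, the basis $x\pm\sqrt{-1}\,y$ gives the braiding and quadratic relations of (I). If $q_{12}=1$, the basis $x\pm y$ gives those of (II) with $\omega=-1$. Corollary \ref{quot} completes the proof.
\end{proof}

\subsection{Case 2: $V$ is a simple $A$-module}

\begin{proposition}\label{three}
If $\dim R=3$, then $B$ is of type \emph{(I)} with $m=1$.
\end{proposition}
\begin{proof}
Let $f$ be a linear form on $V\ot V$ with kernel $R$. It is a nondegenerate bilinear form by Lemma \ref{frob}. We have $c\neq-1$, since otherwise \eqref{R} gives $R\ot V=V\ot R$. So $1+c=f(\cdot)u$, where $u$ spans a submodule isomorphic to $B(2)$. As $V$ is simple, the tensor $u$ has rank two and $\Hom_A(B(2),V\ot V)$ is one-dimensional. The surjection $V\ot V\to B(2)$ splits, so $f(u)\neq0$.

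Put $\tau=f(u)-1$ and $e_i=1+c_i$. The braid relation becomes
\[e_1e_2e_1-\tau e_1=e_2e_1e_2-\tau e_2.\]
Both sides vanish, because $(u\ot V)\cap(V\ot u)=0$. In terms of the matrices $F$ of $f$ and $U$ of $u$, this says $U^{\mathsf T}F^{\mathsf T}UF=\tau$. Hence also $UFU^{\mathsf T}F^{\mathsf T}=\tau$, and $Y=U^{\mathsf T}F$ satisfies
\[Y^{\mathsf T}FY=\tau F,\qquad \tr Y=1+\tau\neq0.\]
Thus $Y^{\mathsf T}$ is similar to $\tau Y^{-1}$, and comparing traces gives $\det Y=\tau$. So $Y$ has eigenvalues $1$ and $\tau$.

There is a vector $x\neq0$ with $Yx=x$ and $f(x\ot x)=0$. Indeed, if $\tau\neq1$, any fixed vector is isotropic. If $Y=1$, take any isotropic vector. If $Yx=x$ and $Yy=y+x$, use $f(Yx\ot Yy)=f(x\ot y)$.

The form $\xi=f(\cdot\ot x)$ has kernel $kx$, and $(\xi\ot\id)u=Yx=x$. Therefore
\[(\xi\ot\id)\,c(v\ot x)=-\xi(v)x+f(v\ot x)x=0,\]
that is, $c(V\ot x)\subset x\ot V$. So $kx$ is stable under the Hopf subalgebra $A'$ generated by the coefficients of the comodule $V$. Now $A'$ is semisimple by the Nichols--Zoeller theorem, and $V$ is a Yetter--Drinfeld module over $A'$ with the same braiding. By Lemma \ref{diag}, $c$ is diagonal. Since $\dim R=3$, we get $R=\langle x^2,y^2,xy-q_{12}yx\rangle$ in a suitable basis, and Corollary \ref{quot} applies.
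\end{proof}

\begin{proposition}\label{case2}
If $\dim R=2$, then $p\neq2$ and $B$ is of type \emph{(I)} or \emph{(II)}.
\end{proposition}
\begin{proof}
Let $L$ be the space of pairs $(a,b)\in\End(V)^2$ such that $(av)w=v(bw)$ in $B$ for all $v,w\in V$. The dual of $B(2)$ is a two-dimensional space of bilinear forms on $V$. If all of them were degenerate, they would have a common left or right radical, contrary to Lemma \ref{frob}. So this space has a basis with matrices $F,FN$, where $F$ is invertible and $N$ is not scalar. Then $(a,b)\in L$ means $a^{\mathsf T}=FbF^{-1}$ and $bN=Nb$. Hence $\dim L=2$, and $a$ and $b$ determine each other.

The formulas $(h\cdot a)v=h_2a(S^{-1}(h_1)v)$ and $(h\cdot b)w=h_1b(S(h_2)w)$ make $L$ an $A$-module. To see this, replace each side $\phi(v,w)$ of the defining identity by $h_2\phi(S^{-1}(h_1)v,S(h_3)w)$. The pair $(1,1)$ is invariant, so a complement is spanned by a pair $(t',t)$ of some weight $\delta$. Explicitly,
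\[h(tv)=\delta(h_1)\,t(h_2v),\qquad h(t'v)=\delta(h_2)\,t'(h_1v).\]
By Schur's lemma, $\delta\neq\varepsilon$ and $t\colon\delta\ot V\to V$ is an isomorphism. The nonzero pair $(t'^2,t^2)\in L$ has weight $\delta^2\neq\delta$. So $\delta^2=\varepsilon$, and we may assume $t^2=t'^2=1$. Lemma \ref{smash}(b) gives $p\neq2$.

Both $tt'$ and $t't$ are isomorphisms $\delta\ot V\ot\delta\to V$, so $t't=\pm tt'$. For $u,v,w\in V$ we have in $B(3)$
\[u(tt'v)w=(t'u)(t'v)w=(t'u)v(tw)=u(tv)(tw)=u(t'tv)w.\]
Since $B(3)\neq0$, the sign is $+$. Commuting non-scalar involutions of $V$ agree up to sign, so $t'=\pm t$. Choose $x,y$ with $tx=x$ and $ty=-y$. Then $R=\langle xy,yx\rangle$ if $t'=t$, and $R=\langle x^2,y^2\rangle$ if $t'=-t$.

As $tt'$ is scalar, $\delta(h_1)h_2\delta(h_3)$ acts on $V$ as $h$ does. By \eqref{P}, $P_\delta$ is $A$-linear, so it is a scalar $s=\pm1$. Consequently
\[c(v\ot tw)=(t\ot\id)\,c(P_\delta v\ot w)=s\,(t\ot\id)\,c(v\ot w).\]

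If $s=1$, then $c(v\ot x)=x\ot Pv$ and $c(v\ot y)=y\ot P'v$ for invertible operators $P,P'$. By \eqref{R}, $R=\langle x^2,y^2\rangle$, $Px=-x$ and $P'y=-y$. Moreover $c_1c_2(xxy)=y\ot P'x\ot P'x$ lies in $V\ot R$, which forces $P'x\in kx$. In the same way $Py\in ky$. This is the braiding of (I).

If $s=-1$, then $c(v\ot x)=y\ot Pv$ and $c(v\ot y)=x\ot P'v$. Now $R=\langle xy,yx\rangle$, $Py=-x$ and $P'x=-y$. Since $c_1c_2(yxx)=x\ot P'y\ot Px$ lies in $V\ot R$, we get $P'y\in kx$ and $Px\in ky$. Rescaling $y$ gives the braiding of (II). In both cases Corollary \ref{quot} applies.
\end{proof}

We can now state the classification in the graded case. Note that for $m=1$, types (II) and (III) are contained in type (I). For (II), rescale $y$ so that $\omega=-1$ and pass to the basis $x\pm y$.

\begin{theorem}\label{graded}
Let $H$ have the Chevalley property. The following are equivalent:
\begin{enumerate}
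\item $\gr H$ is tame;
\item $H/J^3$ is tame;
\item $B$ is of type \emph{(I)}, \emph{(II)} or \emph{(III)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Quotients of tame algebras are not wild, so Lemma \ref{two} gives (1)$\Rightarrow$(2). Propositions \ref{case1}, \ref{three} and \ref{case2} give (2)$\Rightarrow$(3).

Assume (3). By Lemma \ref{two} it suffices to show that $B\#A$ is not wild. In types (I) and (II), $B$ is special biserial, hence not wild \cite{WW}, and Lemma \ref{smash}(a) applies.

Consider type (III) with $m\geq2$. Since $xy=yx$ and $x^2=y^2$ are nonzero, the weights $\alpha,\beta$ commute and $\delta=\alpha^{-1}\beta$ has order two. Put $D=k[[x]][t]/(t^2-1)$, with $x$ of weight $\alpha$ and $t$ of weight $\delta$. Setting $y=xt$ identifies $k+xD$ with $k[[x,y]]/(x^2+y^2)$. So $B\#A$ is a quotient of
\[\Lambda=(k+xD)\#A\ \subset\ \Gamma=D\#A.\]
Both algebras are free of finite rank over the central subalgebra $k[[x^N]]$, where $N$ is the order of $\alpha$. The element $x$ is normal and regular in $\Gamma$, and $\Gamma/x\Gamma=L\#A$ is semisimple by Lemma \ref{smash}(b). Hence $\rad\Gamma=x\Gamma=\rad\Lambda$. This ideal is a free $\Gamma$-module on each side, so $\Gamma$ is hereditary. Finally $L\#A=A\oplus tA$, where $tA$ is an invertible $A$-bimodule. So simple $\Lambda$-modules induce to modules of length two on either side, and Lemma \ref{known}(c) applies.
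\end{proof}

\begin{remark}
Conversely, let $A$ be semisimple and let $V$ be a Yetter--Drinfeld module as in (I), (II) or (III). By Proposition \ref{prim}, the displayed algebra $B$ is a Yetter--Drinfeld Hopf algebra over $A$ if and only if its quadratic relations span a Yetter--Drinfeld submodule. This is automatic when $m=1$ or $\ell>1$, since they then span $\ker(1+c)$. The tame graded \emph{basic} Hopf algebras are the $B\#(kG)^*$, with $G$ a finite group and $B$ as in Proposition \ref{case1}. This settles the graded question of \cite[Remark 5.3(2)]{HL}.
\end{remark}

\begin{example}
Type (I) is realized, for all roots of unity $q_{12},q_{21}$ and all $r$, over $k[\mathbb Z_N\times\mathbb Z_N]$ with suitable $N$ prime to $p$.

For type (II), let $p\neq2$ and let $\omega$ be any root of unity. Let $G\subset GL_2(k)$ be generated by $g=\operatorname{diag}(-1,\omega)$, $\zeta=-1$, and the matrix $\sigma$ exchanging $x$ and $y$. Giving $x$ and $y$ the degrees $g$ and $\sigma g\sigma$ realizes (I) over $kG$, with $q_{12}=q_{21}=\omega$. The twist $\frac12(1\ot1+\zeta\ot1+1\ot\sigma-\zeta\ot\sigma)$ acts on $V\ot V$ as $\id\ot\sigma$. So over the twisted group algebra we obtain (II), for every $r$. For odd $p$ and $\omega=-1$, the last step of Proposition \ref{case1} also realizes (II) over $k[\mathbb Z_2\times\mathbb Z_2]$.

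Type (III) is realized over $(k\mathbb Z_2)^*$, with trivial coaction, $x$ even and $y$ odd. For $m\geq2$, the algebra $B$ is itself wild, by Lemma \ref{wild} applied with $A=k$ and the basis $x+y,x$. Yet $B\#A$ is tame. A similar phenomenon for Galois coverings in characteristic $2$ appears in \cite{GP}.
\end{example}

\section{Classification--General Case}

We first complete the solution of Problem \ref{prob}.

\begin{theorem}\label{general}
A Hopf algebra $H$ with the Chevalley property is tame if and only if $\gr H$ is tame, that is, if and only if $B$ is of type \emph{(I)}, \emph{(II)} or \emph{(III)}. For $p=0$, this holds if and only if $\dim V=2$ and $c$ has the form in \emph{(I)} or \emph{(II)}.
\end{theorem}
\begin{proof}
If $H$ is tame, so is $H/J^3$ by Lemma \ref{two}, and Theorem \ref{graded} applies. If $\gr H$ is tame, then $H$ is of infinite type by Lemma \ref{two} and is not wild by Lemma \ref{known}(a).

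Let $p=0$ and let $c$ be as in (I) or (II). Let $w$ be $x^2$ or $y^2$ in the first case, and $xy$ or $yx$ in the second. Then $w$ is primitive and $c(w\ot w)=w\ot w$. A nonzero element of this kind is not nilpotent in characteristic $0$. So $w=0$ in $B$, and Corollary \ref{quot} applies.
\end{proof}

To classify the Hopf algebras $H$ themselves, we construct their duals. Let $p\neq2$, and let $K_0$ be a cosemisimple Hopf algebra with $S^2=\id$. From now on $V$ is a Yetter--Drinfeld module over $K_0$ with braiding as in (I) or (II), $m=\ell$, and $R=\ker(1+c)$. If $m=1$, we use the form (I), put $M=R$, and ignore everything below that involves $Z$.

Let $m>1$. Call a word \emph{standard} if it has no subword in $R$. The standard words of length $n$ span $\bigcap_i\operatorname{im}(1+c_i)\subset V^{\ot n}$. This is a Yetter--Drinfeld submodule, and it maps isomorphically onto $Q(n)$. By Proposition \ref{prim}, $Z=Z_m$ therefore spans a Yetter--Drinfeld submodule of $T(V)$. Write $h\cdot Z=\chi(h)Z$ and $Z_{-1}\ot Z_0=g\ot Z$, and put $M=R\oplus kZ$.

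By Corollary \ref{quot}, $T(V)/(M)$ is the Nichols algebra of $V$. Set
\[\cT=T(V)\#K_0,\qquad\cQ=\cT/(R),\qquad\cN=\cT/(M).\]
A \emph{datum} is a triple $(K_0,V,\lambda)$, where $\lambda\colon M\to k$ is $K_0$-linear and vanishes on the coinvariants of $M$. Put $\mu=\lambda(Z)$, so that $\mu=0$ unless $\chi=\varepsilon$. For $r\in R$ write $\tilde r=r-\lambda(r)+\lambda(r_0)r_{-1}$, and define
\[\cE=\cT/(r-\lambda(r):r\in R),\qquad\cK=\cT/(\tilde r:r\in R),\qquad E(\lambda)=\cE/(Z-\mu).\]
These algebras are filtered by degree and graded by parity. In $\cT$ we have $\Delta(\tilde r)=\tilde r\ot1+r_{-1}\ot\widetilde{r_0}$ and
\[\Delta(r-\lambda(r))=(r-\lambda(r))\ot1+r_{-1}\ot r_0=\tilde r\ot1+r_{-1}\ot(r_0-\lambda(r_0)).\]
So $\cK$ is a bialgebra, and $\Delta$ induces commuting coactions $\rho\colon\cE\to\cE\ot\cQ$ and $\rho'\colon\cE\to\cK\ot\cE$, both algebra maps.

\begin{lemma}\label{pbw}
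The graded algebras associated with $\cE$ and $E(\lambda)$ are $\cQ$ and $\cN$.
\end{lemma}
\begin{proof}
Linearity of $\lambda$ gives $(\lambda\ot\id)\,c(v\ot r)=\lambda(r)v$ for $v\in V$ and $r\in M$. In type (II), taking $v=x$ yields $\lambda(xy)=\lambda(yx)=\omega^2\lambda(yx)$. Hence $\lambda|_R=0$, $\cE=\cQ$, and $Z$ commutes with $V$.

In type (I), put $\lambda_1=\lambda(x^2)$ and $\lambda_2=\lambda(y^2)$. If $m=1$, also put $\lambda_3=\lambda(xy-q_{12}yx)$. The same identity yields
\[\lambda_1(q_{21}^2-1)=\lambda_2(q_{12}^2-1)=\lambda_3(1+q_{12})=0.\]
These conditions resolve the overlaps $x^2y$ and $xy^2$, present only for $m=1$. The overlaps $x^3$ and $y^3$ are trivial. By the diamond lemma, $\gr\cE=\cQ$. For $m>1$ and $a=(-q_{12})^m$ we compute
\begin{align*}
xZ-aZx&=\lambda_1(1-a^2)\,y(xy)^{m-1}=0,\\
yZ-a^{-1}Zy&=\lambda_2(a-a^{-1})\,x(yx)^{m-1}=0.
\end{align*}
If $\chi=\varepsilon$, then $a=1$, since $c(x\ot Z)=aZ\ot x$.

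In both types, then, $Z-\mu$ is normal in $\cE$. Left multiplication by $Z$ is injective on $\cQ$, so $\gr E(\lambda)=\cQ/Z\cQ=\cN$.
\end{proof}

For $m>1$, define a linear form $e$ on $\cE$ by $e(h)=\varepsilon(h)$ and $e(wh)=0$, for $h\in K_0$ and $w$ a nonempty standard word. Put
\[Z_\lambda=(\id\ot e)\rho'(Z)\in\cK.\]
This element is even, has leading term $Z$, and depends only on $\lambda|_R$.

\begin{lemma}\label{Z}
We have $\rho(Z)=Z\ot1+g\ot Z$ and $\rho'(Z)=Z_\lambda\ot1+g\ot Z$. Moreover $\Delta(Z_\lambda)=Z_\lambda\ot1+g\ot Z_\lambda$, and $h_1Z_\lambda S(h_2)=\chi(h)Z_\lambda$ for $h\in K_0$.
\end{lemma}
\begin{proof}
The map $\pi=(e\ot\id)\rho\colon\cE\to\cQ$ is a filtered map of $\cQ$-comodules, and $\gr\pi=\id$. So it is bijective, and the $\rho$-coinvariants of $\cE$ are the scalars. We claim that $\pi(Z)=Z$. In type (II), $\pi=\id$. In type (I), $\pi$ is $K_0$-linear on the image of $T(V)$ and preserves parity. Thus $\pi(Z)=Z+\sum_{j<m}\xi_j$, where $\xi_j\in Q(2j)$ has weight $\chi$ and $\xi_0=e(Z)=0$. We have $c(xy\ot\xi)=q^j\xi\ot xy$ for $\xi\in Q(2j)$. For a weight vector $\xi$, this scalar depends only on the weight. Comparing $\xi_j$ with $Z$ shows that $\xi_j\neq0$ implies $q^j=1$, which is false for $0<j<m$. This proves the claim, and the formula for $\rho(Z)$ follows from that for $\Delta(Z)$ in $\cQ$.

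Since the coactions commute, $\xi=\rho'(Z)-g\ot Z$ satisfies $(\id\ot\rho)\xi=\xi\ot1$. Hence $\xi\in\cK\ot1$, and applying $\id\ot e$ gives $\xi=Z_\lambda\ot1$. The last two formulas follow from coassociativity of $\rho'$ and from applying $\rho'$ to $h_1ZS(h_2)=\chi(h)Z$.
\end{proof}

We can now define the bialgebra
\[K(\lambda)=\cK/\big(Z_\lambda-\mu(1-g)\big).\]

\begin{proposition}\label{gal}
$K(\lambda)$ is a Hopf algebra with coradical $K_0$, and its coradically graded Hopf algebra is $\cN$. It is a cocycle deformation of $\cN$.
\end{proposition}
\begin{proof}
For the degree filtration, $\gr K(\lambda)$ is a quotient of $\cN$. So $K(\lambda)$ is a finite-dimensional quotient bialgebra of $\cT$, hence a Hopf algebra. By Lemma \ref{Z}, the two coactions descend and make $E=E(\lambda)$ a $(K(\lambda),\cN)$-bicomodule algebra. The right Galois map $E\ot E\to E\ot\cN$ is bijective, since by Lemma \ref{pbw} its associated graded map is the Galois map of $\cN$ itself.

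Consider the algebra map $\kappa\colon\cT\to E\ot E^{\mathrm{op}}$, $t\mapsto t_1\ot S(t_2)$. For $r\in R$,
\[\kappa(r)=\lambda(r)\,1\ot1-\lambda(r_0)\,r_{-2}\ot S(r_{-1}),\]
so $\kappa(\tilde r)=0$ and $\kappa$ factors through $\cK$. The identity $t_1\ot S(t_2)t_3=t\ot1$ and the formula for $\rho'(Z)$ give
\[\kappa(Z_\lambda)=Z\ot1-g\ot g^{-1}Z=\mu\,\kappa(1-g).\]
So $\kappa$ factors through $K(\lambda)$. By the same identity, $t\ot b\mapsto t_1\ot S(t_2)b$ is a left inverse of the left Galois map $E\ot E\to K(\lambda)\ot E$. Therefore
\[\dim\cN=\dim E\leq\dim K(\lambda)\leq\dim\cN.\]
Hence $E$ is a bi-Galois object and $\gr K(\lambda)=\cN$. As $\cN$ is coradically graded, the degree filtration is the coradical filtration. Finite-dimensional Galois objects are cleft, and Hopf algebras connected by a cleft bi-Galois object are cocycle deformations of each other \cite{Sch}.
\end{proof}

\begin{theorem}\label{lift}
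Consider the tame Hopf algebras $H$ with the Chevalley property such that $p\nmid\dim B$ and $S^2=\id$ on $H/J$. The assignment
\[(K_0,V,\lambda)\longmapsto K(\lambda)^*\]
is a bijection from isomorphism classes of data to isomorphism classes of such Hopf algebras. Each such $H$ is a Drinfeld twist of $\gr H$. For $p=0$, this covers all tame Hopf algebras with the Chevalley property.
\end{theorem}
\begin{proof}
The dual of a Nichols algebra is the Nichols algebra of the transposed braiding. Transposition preserves types (I) and (II) and the number $\ell$. By Proposition \ref{gal} and Theorem \ref{general}, $K(\lambda)^*$ is therefore a Hopf algebra of the stated kind, and it is a twist of its radically graded Hopf algebra.

Conversely, let $H$ be of the stated kind and put $K=H^*$, with coradical filtration $K_0\subset K_1\subset\cdots$. Since $p\nmid4m$, we have $p\neq2$ and $m=\ell$. So $\gr K=\cN$ for a pair $(K_0,V)$ as above. In $\cT$, for $v\in V$,
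\[S^2(v)=S(v_{-1})\cdot v_0=\sum_i(x_i^*\ot\id)\,c^{-1}(x_i\ot v)=-v,\]
where $x_i^*$ is the dual basis. Thus $S^2$ acts as $(-1)^n$ on $K_n/K_{n-1}$. Its generalized eigenspaces give a $\mathbb Z_2$-grading $K=K^+\oplus K^-$ of the Hopf algebra, with $K_1\cap K^+=K_0$. The space $K_1\cap K^-$ is a Hopf bimodule over $K_0$, isomorphic to $K_1/K_0$. Its right coinvariants give a canonical copy of $V$ in $K$. We obtain a surjective Hopf algebra map $\varphi\colon\cT\to K$ that preserves parity.

Let $\int$ be the integral on $K_0$ with $\int1=1$. Since $S^2=\id$ on $K_0$, it is a trace \cite{La}, and so it is invariant under the adjoint action. For $r\in R$,
\[\Delta\varphi(r)=\varphi(r)\ot1+r_{-1}\ot\varphi(r_0).\]
Hence $\varphi(r)\in K_1\cap K^+=K_0$. Define $\lambda(r)=\int\varphi(r)$, which is $K_0$-linear in $r$. Applying $\id\ot\int$ to the last display gives
\[\varphi(r)=\lambda(r)-\lambda(r_0)r_{-1}.\]
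If $r$ is coinvariant, this gives $\varphi(r)=0$ and so $\lambda(r)=0$. Thus $\varphi$ factors through $\cK$. By Lemma \ref{Z}, the same argument applies to $Z_\lambda$. With $\lambda(Z)=\mu:=\int\varphi(Z_\lambda)$ we obtain a datum, and $\varphi(Z_\lambda)=\mu(1-g)$. So $K(\lambda)$ maps onto $K$, and the two have the same dimension.

This construction uses only the coradical filtration, the antipode and $\int$, so isomorphic Hopf algebras give isomorphic data. Applied to $K(\lambda)$ it returns $\lambda$, because $\lambda$ vanishes on coinvariants. Conversely, $R$, $kZ$ and $e$ do not depend on the basis of $V$, so isomorphic data give isomorphic Hopf algebras. Finally, for $p=0$ every semisimple Hopf algebra satisfies $S^2=\id$ \cite{LR}.
\end{proof}

The condition $p\nmid\dim B$ cannot be dropped in any positive characteristic, even for basic Hopf algebras.

\begin{example}\label{sharp}
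For odd $p$, let $H$ be generated by group-like elements $g,u$ and by $x,y$, with $u$ central and
\begin{gather*}
g^2=u^p=1,\quad gx=-xg,\quad gy=-yg,\quad x^2=y^2=0,\quad xy+yx=u-1,\\
\Delta(x)=x\ot1+g\ot x,\qquad\Delta(y)=y\ot1+gu\ot y.
\end{gather*}
Then $J=(x,y)$, $A=k\mathbb Z_2$, and $B$ is of type (I) with $m=p$. So $H$ is tame and basic. Twisting preserves central group-like elements, and $u$ is one of order $p$. The group-like elements of $\gr H$ lie in degree zero, so they are $1$ and $g$. Hence $H$ is not a twist of $\gr H$. For $p=2$, the same argument applies to $k[\mathbb Z_2\times\mathbb Z_2]$.
\end{example}

\begin{remark}
(1) The condition $S^2=\id$ on $H/J$ holds for every basic $H$, and whenever $H/J$ is cosemisimple \cite{EG}. Kaplansky's fifth conjecture predicts that it always holds. For basic $H$ and $p=0$, Theorem \ref{lift} classifies the same Hopf algebras as \cite{Li}.

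(2) The classification has to take semisimple Hopf algebras as given, because the tensor product of a tame Hopf algebra with any semisimple one is tame.

(3) When $p\mid\dim B$, Theorem \ref{general} still decides whether $H$ is tame and determines $\gr H$. We have not listed the isomorphism classes of the non-graded Hopf algebras in that case. Example \ref{sharp} shows that such a list must contain Hopf algebras that are not twists of graded ones.
\end{remark}

\end{document}
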